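\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\tosp}{\widetilde{\mathfrak{osp}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HD}{{}_{-}\mathrm{HD}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
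\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Higher homology of generalized orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(R,{}^-)$ be a unital associative superalgebra with superinvolution over a commutative ring $\Bbbk$ containing $\frac12$. We express the $p$-th homology group of $\osp_{m|2n}(R,{}^-)$ through the skew-dihedral complex of $(R,{}^-)$ whenever $m+2n\geqslant2p+1$ and $(p-1)!$ is invertible in $\Bbbk$. The case $p=2$ is a theorem of Chang and Wang, with the same hypotheses. The case $p=3$ identifies the third homology group with the second skew-dihedral homology group for $m+2n\geqslant7$, with no further condition on $\Bbbk$ or $R$. The bound $2p+1$ is optimal for every $p\geqslant2$. The isomorphism is proved by induction over a family of idempotents, without invariant theory, and the proof also covers the special linear and periplectic series.
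\medskip

\noindent\textit{MSC(2020):} 17B55, 17B56, 19D55.
\medskip

\noindent\textit{Key words:} Orthosymplectic Lie superalgebra; Homological stability; Skew-dihedral homology; Graph complex.
\end{abstract}

\section{Introduction}
\label{sec:intr}

The homology of a large matrix Lie algebra is governed by the cyclic or dihedral homology of its coordinates. In degree two this is a statement about central extensions, and it is known over general base rings and for Lie superalgebras. In higher degrees the classical theorems concern Lie algebras over a field of characteristic zero. This paper extends the degree two theorem for generalized orthosymplectic Lie superalgebras to all degrees.

Fix a commutative ring $\Bbbk$ containing $\frac12$ and a unital associative $\Bbbk$-superalgebra $R$ with a superinvolution ${}^-$. Thus ${}^-$ is an even linear map with $\bar{\bar a}=a$ and $\overline{ab}=(-1)^{|a||b|}\bar b\bar a$. Grade $\mathrm{M}_{m|2n}(R)$ by $|e_{ij}(a)|=|i|+|j|+|a|$, where the first $m$ indices are even and the others are odd. Put $\rho(a)=(-1)^{|a|}a$. In blocks of sizes $m,n,n$, the formula
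\begin{equation}
\begin{pmatrix}X_{11}&X_{12}&X_{13}\\X_{21}&X_{22}&X_{23}\\X_{31}&X_{32}&X_{33}\end{pmatrix}^{*}
=\begin{pmatrix}\overline{X}_{11}^t&-\overline{\rho(X_{31})}^t&\overline{\rho(X_{21})}^t\\
\overline{\rho(X_{13})}^t&\overline{X}_{33}^t&-\overline{X}_{23}^t\\
-\overline{\rho(X_{12})}^t&-\overline{X}_{32}^t&\overline{X}_{22}^t\end{pmatrix}
\label{eq:inv}
\end{equation}
defines a superinvolution. As in \cite{CW}, we set
$$\tosp_{m|2n}(R,{}^-)=\{X\mid X^*=-X\},\qquad
\osp_{m|2n}(R,{}^-)=[\tosp_{m|2n}(R,{}^-),\tosp_{m|2n}(R,{}^-)].$$

The link between second homology and cyclic homology goes back to the work of Kassel and Loday on $\mathfrak{sl}_n$ \cite{KL}. Gao \cite{Gao} found the skew-dihedral analogue for elementary unitary Lie algebras. For Lie superalgebras, Iohara and Koga \cite{IK} treated commutative coordinates, Chen and Sun \cite{CS} treated $\mathfrak{sl}_{m|n}$ over an associative superalgebra, and Chang, Cheng and Wang \cite{CCW} treated the periplectic series. Our starting point is the theorem of Chang and Wang \cite[Theorem~5.3 and Corollary~5.4]{CW}, which gives
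\begin{equation}
\Ho_2(\osp_{m|2n}(R,{}^-),\Bbbk)\cong\HD_1(R,{}^-)
\label{eq:CW}
\end{equation}
for positive $m,n$ with $(m,n)\neq(1,1),(2,1)$. This condition says exactly that $m+2n\geqslant5$. Their proof uses a Steinberg presentation, and they study the two excluded algebras separately.

In higher degrees, Loday and Quillen \cite{LQ} and Tsygan \cite{Ts} computed the stable homology of $\mathfrak{gl}_n$ over an associative algebra. Loday and Procesi \cite{LP} did the same for orthogonal and symplectic Lie algebras. There the answer is the free graded commutative algebra on shifted skew-dihedral homology, and this is the closest predecessor of our result for $p\geqslant3$. These proofs work in characteristic zero and use complete reducibility and classical invariant theory. Complete reducibility fails over a general base ring, and for most $\osp_{m|2n}$ it fails even over $\mathbb{C}$. Hamilton \cite{Ham} discusses the latter difficulty in proving a stable super version of Kontsevich's theorem. For $R=\mathbb{C}$, the cohomology of the classical Lie superalgebras was studied by Fuks and Leites \cite{FL}.
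\bigskip

Let $\sD'(R)$ be the skew-dihedral complex of $(R,{}^-)$, shifted by one and truncated so as to remove $\HD_0$ (see Section~\ref{sec:basic}). Our main result, Theorem~\ref{thm:main}, is a natural isomorphism
\begin{equation}
\Ho_p(\osp_{m|2n}(R,{}^-),\Bbbk)\cong\Ho_p(\Sym\sD'(R))
\qquad\text{if }m+2n\geqslant2p+1\text{ and }(p-1)!\in\Bbbk^\times.
\label{eq:main}
\end{equation}
Either of $m,n$ may be zero, and $R$ need not be flat over $\Bbbk$. For $p=2$ this is (\ref{eq:CW}). For $p=3$ it reads
$$\Ho_3(\osp_{m|2n}(R,{}^-),\Bbbk)\cong\HD_2(R,{}^-)\qquad\text{if }m+2n\geqslant7,$$
for all $\Bbbk$ and $(R,{}^-)$ as above. Over a field, the right hand side of (\ref{eq:main}) is the degree $p$ part of the free graded commutative algebra on the groups $\HD_{q-1}(R,{}^-)$, $q\geqslant2$, placed in degree $q$. So the Loday--Procesi formula holds for Lie superalgebras and in odd characteristic at least $p$, in a range to which the even and odd sizes contribute additively.

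For the proof, we introduce in Section~\ref{sec:graph} a family of complexes that interpolates between the Chevalley--Eilenberg complex and $\Sym\sD'(R)$, one idempotent at a time. Section~\ref{sec:comp} shows that each step preserves homology in the stated range. Section~\ref{sec:osp} deduces (\ref{eq:main}) and its analogues for other series. Section~\ref{sec:sharp} shows that (\ref{eq:main}) can fail when $m+2n=2p$, for every $p\geqslant2$. It also gives the range $m+n>p$ for odd $m$ in characteristic zero. We do not determine the homology outside these ranges, and we do not claim that the condition on $(p-1)!$ is optimal.

Several ingredients are borrowed. The description of chains by half-edges and the sum over all pairings come from the graph homology of Kontsevich \cite{Ko} and Conant and Vogtmann \cite{CV}. For graphs with legs see \cite{CKV} and the recent characteristic zero treatment by Powell \cite{Po}, which includes algebras with involution. Bar complexes appear in a similar role in Hanlon's work on $\mathfrak{gl}_n$ \cite{Han}. What we add is the interpolating family and the induction that replaces invariant theory.
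\bigskip

\noindent{\bf Notations and terminologies:}

The ring $\Bbbk$ always contains $\frac12$. Modules are $\mathbb{Z}/2\mathbb{Z}$-graded, tensor products are over $\Bbbk$, and the Koszul sign rule is in force. An unspecified sign $\pm$ is the one given by that rule. We write $sM$ for $M$ with reversed parity, so that $|sa|=|a|+1$. The symmetric algebra is $\Sym M=\bigoplus_r(M^{\otimes r})_{\mathfrak{S}_r}$, where a group as a subscript denotes coinvariants.

For an associative superalgebra $A$, the span of all super-commutators is $[A,A]$. If $A$ has a superinvolution, then $A_\pm$ are its eigenspaces for $\pm1$. We abbreviate $I\setminus\{j\}$ to $I\setminus j$ and $I\cup\{j\}$ to $I\cup j$.

\section{Basics on Chevalley--Eilenberg and skew-dihedral complexes}
\label{sec:basic}

This section fixes the two complexes to be compared and the setting in which we compare them.

The homology $\Ho_p(\g,\Bbbk)$ of a Lie superalgebra $\g$ is that of its Chevalley--Eilenberg complex. This is $\Sym(s\g)$, with $\Sym^p$ in degree $p$ and differential
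$$d(z_1\cdots z_r)=\sum_{\alpha<\beta}\pm b(z_\alpha,z_\beta)\prod_{\nu\neq\alpha,\beta}z_\nu,\qquad b(sx,sy)=(-1)^{|x|}s[x,y].$$
When $\g$ is perfect, $\Ho_2(\g,\Bbbk)$ is the kernel of its universal central extension \cite{Ne}.

For a superalgebra with superinvolution $(R,{}^-)$, define an odd map $\mu$ and an even map $\omega$ by
$$\mu(sa\otimes sb)=(-1)^{|a|}s(ab),\qquad\omega(sa)=-s\bar a.$$
For $x=sa$ and $y=sb$, substitution gives
\begin{gather}
\mu(\mu\otimes1)+\mu(1\otimes\mu)=0,\label{eq:ass}\\
\omega\mu(x\otimes y)=(-1)^{|x||y|}\mu(\omega y\otimes\omega x),\label{eq:flip}\\
\mu(x\otimes y)+(-1)^{|x||y|}\mu(y\otimes x)=(-1)^{|a|}s[a,b].\label{eq:comm}
\end{gather}
For $q\geqslant1$, the dihedral group of order $2q$ acts on $(sR)^{\otimes q}$ by cyclic permutations and by the reversal $x_1\otimes\cdots\otimes x_q\mapsto\pm\,\omega x_q\otimes\cdots\otimes\omega x_1$. Let $\sD_q(R)$ be the module of coinvariants. For $q\geqslant2$, let $d:\sD_q(R)\to\sD_{q-1}(R)$ be the sum of the $q$ maps that apply $\mu$ to two cyclically adjacent factors. This is the Hochschild boundary, and $\sD(R)$ is the skew-dihedral complex \cite{LP} shifted by one:
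$$\HD_{q-1}(R,{}^-)=\Ho_q(\sD(R)).$$
For $q=2$ this is the group used in \cite{CW}. We have $\sD_1(R)=s(R/R_+)$. Let $\sD'(R)$ be the subcomplex obtained by replacing $\sD_1(R)$ with
$$d\sD_2(R)=s\big(([R,R]+R_+)/R_+\big).$$

\begin{lemma}
\label{lem:sym}
Write $\mathcal{H}_q=\Ho_q(\sD(R))$, placed in degree $q$.
\begin{enumerate}
\item[(i)] $\Ho_1(\Sym\sD'(R))=0$, and $\Ho_p(\Sym\sD'(R))=\mathcal{H}_p$ for $p=2,3$.
\item[(ii)] Suppose that $\Bbbk$ is a field and $(p-1)!\in\Bbbk^\times$. Then $\Ho_p(\Sym\sD(R))$ and $\Ho_p(\Sym\sD'(R))$ are the degree $p$ parts of $\Sym(\bigoplus_{q\geqslant1}\mathcal{H}_q)$ and $\Sym(\bigoplus_{q\geqslant2}\mathcal{H}_q)$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be $\sD(R)$ or $\sD'(R)$. The summand $\Sym^rC$ starts in degree $r$, and right exactness gives $\Ho_r(\Sym^rC)=\Sym^r\Ho_1(C)$. Under the hypotheses of (ii), coinvariants of $\mathfrak{S}_r$ are exact for $r<p$, so the K\"unneth formula handles the remaining summands. This proves (ii).

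For (i), let $C=\sD'(R)$. It remains to show $\Ho_3(\Sym^2C)=0$, and since $\frac12\in\Bbbk$ it suffices to show $\Ho_3(C\otimes C)=0$. The map $C_2\to C_1$ is onto; call its kernel $K$. Modulo $d(C_2\otimes C_2)$, every $3$-cycle lies in $C_2\otimes C_1$. By right exactness it then comes from $K\otimes C_1$, so it is the boundary of an element coming from $K\otimes C_2$.
\end{proof}

The proof of the main theorem uses only the following features of a matrix superalgebra.

\begin{definition}
\label{def:frame}
Let $(A,*)$ be a unital associative superalgebra with superinvolution, and let $T\subseteq A$ be a graded submodule containing $[A,A]+A_+$. A \emph{frame} is a finite family $(\eps_j)_{j\in J}$ of pairwise orthogonal even idempotents with
$$\eps_j^*=\eps_j,\qquad A\eps_jA=A,$$
together with weights $w_j\in\{1,2\}$. We allow $w_j=2$ only if the superalgebra $A_j=\eps_jA\eps_j$ has an even unit $h_j\in T$ with $h_j^*=-h_j$.

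For $I\subseteq J$ put $\eps_I=\sum_{j\in I}\eps_j$, $w(I)=\sum_{j\in I}w_j$ and
$$\g_I^T=\eps_IA\eps_I\cap A_-\cap T.$$
This is a Lie superalgebra. Let $\sD^T(A_j)\subseteq\sD(A_j)$ be the subcomplex obtained by replacing $\sD_1(A_j)$ with the image of $s(A_j\cap T)$.
\end{definition}

\begin{example}
\label{eg:osp}
Let $A=\mathrm{M}_{m+1|2n}(R)$ with the superinvolution (\ref{eq:inv}), and number the even indices $0,\ldots,m$. For $0\leqslant j\leqslant m$ take $\eps_j=e_{jj}(1)$ and $w_j=1$. For $m<j\leqslant m+n$ take $w_j=2$ and
$$\eps_j=e_{jj}(1)+e_{j+n,j+n}(1),\qquad h_j=e_{jj}(1)-e_{j+n,j+n}(1)=[e_{j,j+n}(1),e_{j+n,j}(1)].$$
This is a frame for every $T$. For $I=\{1,\ldots,m+n\}$ we have $w(I)=m+2n$ and $\g_I^A=\tosp_{m|2n}(R,{}^-)$. The corner $\eps_0A\eps_0$ is $(R,{}^-)$.

The supertrace $(a_{ij})\mapsto\sum_i(-1)^{|i|(1+|a_{ii}|)}a_{ii}$ maps $[A,A]$ into $[R,R]$. Hence $R\cap[A,A]=[R,R]$. As $[A,A]$ is stable under $*$, it follows that $\sD^T(R)=\sD'(R)$ for $T=[A,A]+A_+$.
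\end{example}

\section{Graph complexes attached to a frame}
\label{sec:graph}

In this section and the next we fix $A$, $T$ and a frame. The maps $\mu$ and $\omega$ are now those of $(A,*)$. We first construct the complexes for $T=A$, then impose the condition given by $T$, and finally filter the result.

\subsection{The complexes $\sX(I,F,L)$}

A \emph{coloured set} is a finite set $H$ with a map $c:H\to J$. Its elements are called \emph{half-edges}. To a coloured set $e=\{x,y\}$ with two elements we attach a module $\mathsf{E}(e)$. It is $s(\eps_{c(x)}A\eps_{c(y)})$ when $e$ is read from $x$ to $y$, and the two readings are identified by $\omega$. Put
$$\sP(H)=\bigoplus_\pi\bigotimes_{e\in\pi}\mathsf{E}(e),\qquad\sP(\emptyset)=\Bbbk,$$
where $\pi$ runs over the perfect matchings of $H$. The pairs in $\pi$ are called \emph{edges}. Different orderings of the tensor factors are identified by the sign rule, so $\sP$ is a functor for colour preserving bijections.

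For distinct $x,y\in H$ of the same colour we define an odd map $\partial_{xy}:\sP(H)\to\sP(H\setminus\{x,y\})$. It is zero on the summands in which $\{x,y\}$ is an edge. Any other summand has two distinct edges $\{x',x\}$ and $\{y,y'\}$. Read them from $x'$ to $x$ and from $y$ to $y'$, move their factors to the front, and apply $\mu$. Put the result on a new edge read from $x'$ to $y'$.

\begin{lemma}
\label{lem:anti}
We have $\partial_{xy}=\partial_{yx}$, and the maps attached to two disjoint pairs anticommute.
\end{lemma}
\begin{proof}
The first claim is (\ref{eq:flip}). For the second, fix $\pi$. If one of the pairs is an edge, or if two edges join the two pairs, both composites vanish. If exactly one edge joins them, the claim is (\ref{eq:ass}). Otherwise the two odd maps act on different tensor factors.
\end{proof}

\begin{definition}
\label{def:X}
Let $F\subseteq I\subseteq J$ with $I\neq\emptyset$. Let $L$ be a coloured set, whose elements are called \emph{legs} and may have any colours in $J$. Consider pairs $(U,\kappa)$ in which
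\begin{itemize}
\item $U$ is a coloured set with colours in $I$, whose elements are called \emph{inner} half-edges;
\item $\kappa$ is a perfect matching of $\{x\in U\mid c(x)\in F\}$ that pairs half-edges of equal colour.
\end{itemize}
Summing over the isomorphism classes of such pairs, put
$$\sX(I,F,L)=\bigoplus_{(U,\kappa)}\sP(L\sqcup U)_{\operatorname{Aut}(U,\kappa)}.$$
The summand of $(U,\kappa)$ has \emph{degree} $|U|/2\in\frac12\mathbb{Z}$. Its \emph{valence at $j\in I$} is the number of inner half-edges of colour $j$. A pair of inner half-edges of the same colour $j$ is \emph{admissible} if $j\notin F$ or if the pair belongs to $\kappa$. We set
$$d=\sum_{\{x,y\}\text{ admissible}}\partial_{xy}.$$
\end{definition}

The map $d$ commutes with bijections, so it is defined on coinvariants. It lowers the degree by $1$, and $d^2=0$ by Lemma~\ref{lem:anti}. Let $d^{(j)}$ be the part of $d$ coming from colours other than $j$. It preserves the valence at $j$, while $d-d^{(j)}$ lowers that valence by $2$.

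We need two kinds of maps. For $j\in I\setminus F$, let
$$\tau_j:\sX(I,F,L)\to\sX(I,F\cup j,L)$$
be the sum over all ways of extending $\kappa$ to the inner half-edges of colour $j$. It is a chain map, because choosing a matching together with one of its pairs is the same as choosing a pair together with a matching of the rest. It is zero in odd valence at $j$ and bijective in valences $0$ and $2$.

Next let $j\in I$ and $|I|\geqslant2$, and let $V$ be a set of $v$ half-edges of colour $j$. If $j\notin F$, let $G$ be the symmetric group of $V$. If $j\in F$, assume that $v$ is even, fix a perfect matching $\kappa_V$ of $V$, and let $G$ be its stabilizer. Declaring the elements of $V$ to be inner gives a map
$$\gamma:\sX(I\setminus j,F\setminus j,L\sqcup V)\to\sX(I,F,L),\qquad\gamma d=d^{(j)}\gamma.$$
It raises the degree by $v/2$. By Definition~\ref{def:X}, it identifies the $G$-coinvariants of its source with the part of its target of valence $v$ at $j$.

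\subsection{The trace condition}

Call a triple $(U,\kappa,\pi)$ a \emph{graph}. Its \emph{components} are the classes of the equivalence relation on $L\sqcup U$ generated by $\kappa$ and $\pi$. A component is either a cycle or a path. Each end of a path is a leg or an inner half-edge with colour in $I\setminus F$.

Let $\sZ$ be the sum, over all $L'\subseteq L$, of the parts of $\sX(I,F,L')$ given by graphs with exactly one component. Disjoint union gives
$$\sX(I,F,L)=(\Sym\sZ)_L,$$
where the subscript selects the products in which each leg occurs exactly once. An admissible pair meets one or two components, and contracting it turns them into one. The maps $\phi=\tau_j$ and $\phi=\gamma$ join components. Therefore
\begin{align}
d(z_1\cdots z_r)&=\sum_\alpha\pm b_1(z_\alpha)\prod_{\nu\neq\alpha}z_\nu+\sum_{\alpha<\beta}\pm b_2(z_\alpha,z_\beta)\prod_{\nu\neq\alpha,\beta}z_\nu,\label{eq:d}\\
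\phi(z_1\cdots z_r)&=\sum_{\mathcal{B}}\pm\prod_{B\in\mathcal{B}}\phi_{|B|}(z_B).\label{eq:phi}
\end{align}
Here the $z_\nu\in\sZ$ have disjoint sets of legs, $\mathcal{B}$ runs over the partitions of $\{1,\ldots,r\}$, and $z_B=\prod_{\nu\in B}z_\nu$. The maps $b_r$ and $\phi_r$ are the connected parts of $d$ and $\phi$ on products of $r$ components. We set $\gamma=0$ on a product whose legs include only one member of some pair of $\kappa_V$. The differential $d^{(j)}$ also has the form (\ref{eq:d}).

The symmetric algebra of a submodule of $\sZ$ need not embed in $\Sym\sZ$. For this reason we record the following formal fact.

\begin{lemma}
\label{lem:res}
Let $\phi$ be a chain map of the form {\normalfont(\ref{eq:phi})} between complexes with differentials of the form {\normalfont(\ref{eq:d})}. In the source and in the target, choose a submodule $\sZ^\flat\subseteq\sZ$ that is graded by parity, degree and set of legs. If these submodules are preserved by all $b_r$ and $\phi_r$, then the same formulas define differentials and a chain map with $\sZ^\flat$ in place of $\sZ$.
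\end{lemma}
\begin{proof}
Expand $d^2(z_1\cdots z_r)$ in $\Sym\sZ^\flat$. The terms in which the two operations involve disjoint sets of factors cancel in pairs, since $b_1$ and $b_2$ are odd. What remains is $\sum_B\pm u(z_B)\prod_{\nu\notin B}z_\nu$, where $u(z_B)\in\sZ^\flat$ is the $\Sym^1$-component of $d^2z_B$.

Similarly, $(d\phi-\phi d)(z_1\cdots z_r)$ is the sum, over partitions with a marked block $B$, of the terms $\pm u'(z_B)\prod_{B'\neq B}\phi_{|B'|}(z_{B'})$. Here $u'(z_B)\in\sZ^\flat$ is the $\Sym^1$-component of $(d\phi-\phi d)z_B$. Both $u(z_B)$ and $u'(z_B)$ can be computed in $\sZ$, where they vanish.
\end{proof}

A \emph{loop} is a component with a single edge whose two half-edges are inner and have the same colour. Whether or not $j\in F$, the loops of colour $j$ give a direct summand $\Lambda_j=s(A_j/(A_j)_+)$ of $\sZ$. Define
$$\tr:\sZ\to s(A/T)$$
to be the natural map on each $\Lambda_j$ and zero on all other connected graphs. Put $\sZ^T=\ker\tr$.

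\begin{lemma}
\label{lem:XT}
Formula {\normalfont(\ref{eq:d})} makes $\sX^T(I,F,L):=(\Sym\sZ^T)_L$ a complex, and {\normalfont(\ref{eq:phi})} defines chain maps $\tau_j:\sX^T(I,F,L)\to\sX^T(I,F\cup j,L)$.
\end{lemma}
\begin{proof}
Suppose that a term $\partial_{xy}$ of $b_1$ or $b_2$ produces a loop. Then its input consists of two edges $\{x',x\}$ and $\{y,y'\}$, and $\{x',y'\}$ is admissible as well. By (\ref{eq:comm}), the trace of the sum of the terms $\partial_{xy}$ and $\partial_{x'y'}$ is the class of a super-commutator. Hence $\tr b_1=0$ and $\tr b_2=0$.

The map $(\tau_j)_1$ preserves the trace. For $r\geqslant2$ the values of $(\tau_j)_r$ have at least two edges, so they have trace zero. Now apply Lemma~\ref{lem:res}.
\end{proof}

The two complexes of Section~\ref{sec:basic} are members of this family.

\begin{proposition}
\label{prop:ends}
\begin{enumerate}
\item[(i)] $\sX^T(I,\emptyset,\emptyset)$ is isomorphic to the Chevalley--Eilenberg complex of $\g_I^T$.
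\item[(ii)] $\sX^T(\{j\},\{j\},\emptyset)=\Sym\sD^T(A_j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Every component is a single edge. So $\sZ$ is the module of $\omega$-coinvariants of $s(\eps_IA\eps_I)$, onto which $s\g_I^A$ maps bijectively. Since $\eps_iA\eps_j\subseteq[A,A]$ for $i\neq j$, the trace is the natural map $s\g_I^A\to s(A/T)$. Thus $\sZ^T=s\g_I^T$.

We have $b_1=0$. For $x,y\in\g_I^A$ the elements $sx$ and $sy$ are fixed by $\omega$. Hence each of the four choices of one half-edge from each factor contributes the class of $(-1)^{|x|}s(xy)$ to $b_2(sx,sy)$. The class of $s(xy)$ equals that of $\frac12s[x,y]$, so $b_2(sx,sy)=2(-1)^{|x|}s[x,y]$. Multiplication by $2^r$ in degree $r$ is the required isomorphism.

(ii) Every component is a cycle, and a cycle with $q$ edges has a dihedral automorphism group of order $2q$. So $\sZ=\sD(A_j)$ with differential $b_1$, and $\sZ^T=\sD^T(A_j)$. Finally $b_2=0$.
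\end{proof}

\subsection{The filtration by valence}

Fix $j\in I$; valence now means valence at $j$. Filter $\sZ^T$ by its intersections with the parts of $\sZ$ of valence at most $v$. The induced filtration on products is an increasing filtration of $\sX^T(I,F,L)$ by subcomplexes $\Phi_v$. It is finite in each degree and is preserved by $\tau_j$. We write $\gr_v=\Phi_v/\Phi_{v-1}$. Loops have even valence, so the filtered complex is also the direct sum of its parts of even and odd valence.

Let $\Lambda^{(j)}$ be the kernel of $\tr$ on $\bigoplus_{i\in I\setminus j}\Lambda_i$.

\begin{proposition}
\label{prop:gr}
Suppose that $|I|\geqslant2$.
\begin{enumerate}
\item[(i)] If $j\in F$ and $v$ is odd, then $\gr_v=0$. In all other cases $\gamma$ induces an isomorphism of complexes
$$\sX^T(I\setminus j,F\setminus j,L\sqcup V)_G\cong\gr_v\sX^T(I,F,L),$$
which raises the degree by $v/2$.
\item[(ii)] If $j\notin F$, then $\tau_j$ is bijective on $\gr_0$ and on $\gr_2$.
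\end{enumerate}
\end{proposition}
\begin{proof}
Choose $i\in I\setminus j$. Since $A\eps_iA=A$, we can write $\eps_j=\sum_\nu a_\nu a'_\nu$, where $a_\nu\in\eps_jA\eps_i$ and $a'_\nu\in\eps_iA\eps_j$ are homogeneous of equal parity. For $x\in A_j$, the element
$$\sum_\nu(-1)^{|a_\nu|(|x|+|a_\nu|)}a'_\nu xa_\nu\in A_i$$
is congruent to $x$ modulo $[A,A]$. Identifying $\Lambda_j$ with $s(A_j)_-$, we obtain a linear map $\sigma:\Lambda_j\to\Lambda_i$ that preserves the trace. Extend it by zero to $\sZ$, so that $\sigma^2=0$.

Let $\tr^{(j)}$ be zero on $\Lambda_j$ and equal to $\tr$ on all other connected graphs. Then $\tr\circ(1-\sigma)=\tr^{(j)}$, and $\ker\tr^{(j)}$ is graded by valence. The automorphism $1-\sigma$ of $\sZ$ and its inverse $1+\sigma$ preserve the filtration and induce the identity on the associated graded module. Hence the filtration of $\sZ^T=(1-\sigma)\ker\tr^{(j)}$ splits, and $\gr\sZ^T=\ker\tr^{(j)}$. It follows that
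$$\gr\sX^T(I,F,L)=(\Sym\ker\tr^{(j)})_L.$$
The induced differential is given by formula (\ref{eq:d}) for $d^{(j)}$, and $\gr\tau_j$ is given by formula (\ref{eq:phi}) for $\tau_j$.

We have $\tr^{(j)}\gamma_1=\tr$, and $\tr^{(j)}\gamma_r=0$ for $r\geqslant2$. By Lemma~\ref{lem:res}, $\gamma$ defines a chain map from $\sX^T(I\setminus j,F\setminus j,L\sqcup V)$ to $\gr_v$. As a module, each side has the form $\Sym\Lambda^{(j)}\otimes\mathsf{Y}$, where $\mathsf{Y}$ is given by the graphs on that side with no loop of colour in $I\setminus j$. The group $G$ and the maps $\gamma$ and $\gr\tau_j$ act only on the factor $\mathsf{Y}$, which does not depend on $T$. Both claims thus follow from the properties of $\gamma$ and $\tau_j$ noted after Definition~\ref{def:X}.
\end{proof}

\section{Comparison of the graph complexes}
\label{sec:comp}

Fix $p\geqslant1$ such that $(p-1)!$ is invertible in $\Bbbk$. We will prove two statements together by induction on $|I|$: complexes with legs are acyclic in a range, and $\tau_j$ is a homology isomorphism in the same range. Proposition~\ref{prop:gr} leads from the first statement for $I\setminus j$ to the second for $I$. Three lemmas prepare the induction.

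\begin{lemma}
\label{lem:bar}
Suppose that $L\neq\emptyset$. Then $\sX^T(I,I,L)$ is acyclic, and $\Ho_0(\sX^T(I,F,L))=0$ for every $F$.
\end{lemma}
\begin{proof}
Fix a leg $x$ and a colour $i\in I$. Write $\eps_{c(x)}=\sum_\nu a_\nu a'_\nu$, where $a_\nu\in\eps_{c(x)}A\eps_i$ and $a'_\nu\in\eps_iA\eps_{c(x)}$ are homogeneous of equal parity. Subdivide the edge at $x$, read from $x$, by the odd map
$$\eta(sa)=\sum_\nu(-1)^{|a_\nu|}sa_\nu\otimes s(a'_\nu a).$$
The two new half-edges are inner of colour $i$, and they are paired in $\kappa$ if $i\in F$. Substitution gives
\begin{equation}
\mu\eta=1,\qquad(1\otimes\mu)(\eta\otimes1)+\eta\mu=0.\label{eq:eta}
\end{equation}
If $z$ has degree $0$, then $\eta z$ has no loop and exactly one admissible pair. So $z=d\eta z$, which proves the second claim.

If $F=I$, then $b_2=0$ and every path joins two legs. Hence $\sX^T(I,I,L)$ is a direct sum, over the legs $y\neq x$, of tensor products of complexes, one factor of which is the complex of paths from $x$ to $y$. That factor is a bar complex. On it $d\eta+\eta d=1$, by (\ref{eq:eta}) and because $\eta$ anticommutes with the contractions that do not involve the first edge. So each tensor product is contractible.
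\end{proof}

\begin{lemma}
\label{lem:h}
Let $j\in I\setminus F$ with $w_j=2$. Let $N\subseteq\sX^T(I,F,L)$ be the part of $\Phi_1$ of odd valence at $j$. Then the inclusion of $N$ induces zero on homology.
\end{lemma}
\begin{proof}
The loop $\theta=sh_j$ is an odd element of $\sZ^T$ with $b_1(\theta)=0$. By (\ref{eq:d}), the null-homotopic chain map $\Theta(z)=d(\theta z)+\theta\,dz$ is the derivation that extends $b_2(\theta,-)$.

The module $N$ is the tensor product of $\Sym\Lambda^{(j)}$ with the module of graphs that have no loop and exactly one inner half-edge of colour $j$. Read the edge containing that half-edge starting from it. Then $\Theta$ multiplies the label of this edge on the left by $2h_j$. Thus $\Theta$ restricts to an automorphism of the complex $N$. Every cycle of $N$ is therefore $\Theta z$ for a cycle $z$, and $\Theta z=d(\theta z)$.
\end{proof}

The next lemma is the only step of the comparison that uses the condition on $(p-1)!$.

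\begin{lemma}
\label{lem:coinv}
Let $j\in I$, $|I|\geqslant2$ and $t\leqslant p+1$. If $\sX^T(I\setminus j,F\setminus j,L\sqcup V)$ has no homology in degrees at most $t-v/2$, then $\Ho_t(\gr_v\sX^T(I,F,L))=0$.
\end{lemma}
\begin{proof}
Let $K$ be the complex $\sX^T(I\setminus j,F\setminus j,L\sqcup V)$ with its degrees raised by $v/2$. It is exact in degrees at most $t$. By Proposition~\ref{prop:gr}, we must show $\Ho_t(K_G)=0$.

We claim that $\Ho_a(G,K_u)=0$ for $a>0$ and $u\leqslant p-1$. The module $K_u$ is a direct sum indexed by the isomorphism classes of graphs $\Gamma$ without loops, each summand including a symmetric power of $\Lambda^{(j)}$. The group $G$ permutes these summands. An element of $G$ that fixes the class of $\Gamma$ extends to a permutation of the half-edges of $\Gamma$ that preserves the set of edges and fixes $L$ pointwise. All such permutations form a group of order $2^ee!$, where $e$ is the number of edges disjoint from $L$. So the order of the stabilizer of the class of $\Gamma$ divides $2^ee!$. At most $2u$ half-edges lie outside $L$, so $e\leqslant u\leqslant p-1$ and this order is invertible in $\Bbbk$. Shapiro's lemma proves the claim.

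Let $C_u\subseteq K_u$ be the submodule of cycles. For $u\leqslant t+1$ there is an exact sequence
$$0\to C_u\to K_u\to C_{u-1}\to0.$$
Since $t-2\leqslant p-1$, induction on $u$ gives $\Ho_a(G,C_u)=0$ for $a>0$ and $u\leqslant t-2$. In particular, $(C_{t-1})_G\to(K_{t-1})_G$ is injective. The sequence $(K_{t+1})_G\to(K_t)_G\to(C_{t-1})_G\to0$ is exact because coinvariants are right exact. Hence $\Ho_t(K_G)=0$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $t\leqslant p$ and $t<w(I)/2$. The following hold for all $F$ and $L$.
\begin{enumerate}
\item[(i)] If $L\neq\emptyset$, then $\Ho_t(\sX^T(I,F,L))=0$.
\item[(ii)] If $|I|\geqslant2$ and $j\in I\setminus F$, then $\tau_j$ induces an isomorphism
$$\Ho_t(\sX^T(I,F,L))\cong\Ho_t(\sX^T(I,F\cup j,L)).$$
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|I|$. If $I=\{j\}$, only (i) needs proof. By Lemma~\ref{lem:bar} we may assume $F=\emptyset$ and $t>0$. Then $t=\frac12$ and $w_j=2$. All chains of degree $\frac12$ have valence $1$, so Lemma~\ref{lem:h} applies.

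Now let $|I|\geqslant2$. We first prove (ii). Write $\sX^T(I,F,L)=K^{\mathrm{ev}}\oplus K^{\mathrm{odd}}$ according to the parity of the valence at $j$, and put $\widetilde K=\sX^T(I,F\cup j,L)$. For $v\geqslant1$ the set $L\sqcup V$ is not empty. So (i) for $I\setminus j$ and Lemma~\ref{lem:coinv} show that, in each of these complexes, $\Ho_u(\gr_v)=0$ whenever
$$v\geqslant1,\qquad u\leqslant p+1,\qquad u-\frac v2\leqslant p,\qquad u-\frac v2<\frac{w(I)-w_j}{2}.$$
Since $t\leqslant p$, $t<w(I)/2$ and $w_j\leqslant2$, we obtain
\begin{equation}
\Ho_t(\gr_v)=0\quad\text{for }v\geqslant w_j,\qquad\Ho_{t+1}(\gr_v)=0\quad\text{for }v\geqslant4.
\label{eq:van}
\end{equation}

Consider the odd part. If $w_j=1$, then (\ref{eq:van}) gives $\Ho_t(K^{\mathrm{odd}})=0$. If $w_j=2$, it gives $\Ho_t(K^{\mathrm{odd}}/N)=0$, so $\Ho_t(N)\to\Ho_t(K^{\mathrm{odd}})$ is onto. This map is zero by Lemma~\ref{lem:h}. In both cases $\Ho_t(K^{\mathrm{odd}})=0$.

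Consider the even part. The quotients $K^{\mathrm{ev}}/\Phi_2K^{\mathrm{ev}}$ and $\widetilde K/\Phi_2\widetilde K$ are filtered by the pieces with $v\geqslant4$. By (\ref{eq:van}), they have no homology in degrees $t$ and $t+1$. Hence the inclusions $\Phi_2K^{\mathrm{ev}}\to K^{\mathrm{ev}}$ and $\Phi_2\widetilde K\to\widetilde K$ are bijective on $\Ho_t$. By Proposition~\ref{prop:gr}(ii), $\tau_j:\Phi_2K^{\mathrm{ev}}\to\Phi_2\widetilde K$ is an isomorphism of complexes. This proves (ii).

Applying (ii) to the elements of $I\setminus F$ in turn gives $\Ho_t(\sX^T(I,F,L))\cong\Ho_t(\sX^T(I,I,L))$. So (i) follows from Lemma~\ref{lem:bar}.
\end{proof}

We can now state the comparison theorem for an arbitrary frame.

\begin{theorem}
\label{thm:frame}
Let $p\geqslant1$ with $(p-1)!\in\Bbbk^\times$, and let $I\subseteq J$ satisfy $w(I)\geqslant2p+1$. Then for every $i\in J$,
$$\Ho_p(\g_I^T,\Bbbk)\cong\Ho_p(\Sym\sD^T(A_i)).$$
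Moreover, for $I\subseteq I'\subseteq J$ the inclusion $\g_I^T\to\g_{I'}^T$ induces an isomorphism on $\Ho_p$.
\end{theorem}
\begin{proof}
We have $|I|\geqslant2$ because $w(I)\geqslant3$. Consider the chain maps
\begin{equation}
\sX^T(I,\emptyset,\emptyset)\xrightarrow{\ \tau\ }\sX^T(I,I,\emptyset)\longrightarrow\sX^T(J,J,\emptyset)\longleftarrow\sX^T(\{i\},\{i\},\emptyset),
\label{eq:zigzag}
\end{equation}
where $\tau$ is the composite of the $\tau_j$ for $j\in I$ and the other two maps enlarge the set of colours. By Proposition~\ref{prop:key}(ii), $\tau$ is bijective on $\Ho_p$.

Let $j\in I''\subseteq J$ with $|I''|\geqslant2$, and filter $\sX^T(I'',I'',\emptyset)$ by the valence at $j$. Then $\Phi_0=\sX^T(I''\setminus j,I''\setminus j,\emptyset)$. By Lemmas~\ref{lem:bar} and~\ref{lem:coinv}, the pieces $\gr_v$ with $v>0$ have no homology in degrees at most $p+1$. So adding the colour $j$ does not change $\Ho_p$. Hence all three maps in (\ref{eq:zigzag}) are bijective on $\Ho_p$, and Proposition~\ref{prop:ends} gives the first claim.

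The map $\tau_j$ is the identity on graphs that do not use the colour $j$. Therefore the maps into $\sX^T(J,J,\emptyset)$ for $I$ and for $I'$ are compatible with the inclusion $\g_I^T\to\g_{I'}^T$. This gives the second claim.
\end{proof}

\section{The homology of $\osp_{m|2n}(R,{}^-)$ with $m+2n\geqslant2p+1$}
\label{sec:osp}

We now specialize Theorem~\ref{thm:frame} to matrix superalgebras.

\begin{theorem}
\label{thm:main}
Let $(R,{}^-)$ be a unital associative superalgebra with superinvolution over a commutative ring $\Bbbk$ containing $\frac12$. Let $p\geqslant1$ and $m,n\geqslant0$. Suppose that $(p-1)!\in\Bbbk^\times$ and $m+2n\geqslant2p+1$. Then there are isomorphisms
$$\Ho_p(\osp_{m|2n}(R,{}^-),\Bbbk)\cong\Ho_p(\Sym\sD'(R)),\qquad
\Ho_p(\tosp_{m|2n}(R,{}^-),\Bbbk)\cong\Ho_p(\Sym\sD(R)),$$
natural in $(R,{}^-)$. In both series, the inclusions that increase $m$ or $n$ induce isomorphisms on $\Ho_p$.
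\end{theorem}
\begin{proof}
Take the frame and the set $I$ of Example~\ref{eg:osp}, and let $i=0$. For $T=A$, Theorem~\ref{thm:frame} gives the second isomorphism. For $T=[A,A]+A_+$ it gives
$$\Ho_p(\g_I^T,\Bbbk)\cong\Ho_p(\Sym\sD'(R)).$$
The same holds in degree $1$, so $\g_I^T$ is perfect by Lemma~\ref{lem:sym}(i). Since $[\g_I^A,\g_I^A]\subseteq\g_I^T\subseteq\g_I^A$, we conclude that $\g_I^T=[\g_I^A,\g_I^A]=\osp_{m|2n}(R,{}^-)$.

The maps in (\ref{eq:zigzag}) are natural in $(R,{}^-)$. The last claim follows from Theorem~\ref{thm:frame} applied inside the larger matrix superalgebra.
\end{proof}

Lemma~\ref{lem:sym} makes the answer explicit in the following cases.

\begin{corollary}
\label{cor:low}
For every commutative ring $\Bbbk$ containing $\frac12$ and every $(R,{}^-)$,
\begin{align*}
\Ho_2(\osp_{m|2n}(R,{}^-),\Bbbk)&\cong\HD_1(R,{}^-)&&\text{if }m+2n\geqslant5,\\
\Ho_3(\osp_{m|2n}(R,{}^-),\Bbbk)&\cong\HD_2(R,{}^-)&&\text{if }m+2n\geqslant7.
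\end{align*}
\end{corollary}

\begin{corollary}
\label{cor:field}
Let $\Bbbk$ be a field whose characteristic is zero, or is odd and at least $p$. Let $\mathcal{H}_q=\Ho_q(\sD(R))$ be the group $\HD_{q-1}(R,{}^-)$ placed in degree $q$. If $m+2n\geqslant2p+1$, then
$$\Ho_p(\osp_{m|2n}(R,{}^-),\Bbbk)\cong\bigoplus_{2r_2+3r_3+\cdots=p}\ \bigotimes_{q\geqslant2}\Sym^{r_q}\mathcal{H}_q.$$
The same formula with $q\geqslant1$ holds for $\tosp_{m|2n}(R,{}^-)$.
\end{corollary}

\begin{remark}
The first line of Corollary~\ref{cor:low} is \cite[Corollary~5.4]{CW} when $m,n\geqslant1$. For $n=0$ and purely even $R$ it is the result of \cite{Gao}. For purely even $R$ in characteristic zero and $mn=0$, the stable formula in Corollary~\ref{cor:field} is that of \cite{LP}.
\end{remark}

For a unital associative superalgebra $S$, let $\mathrm{HC}_*(S)$ be the homology of Connes' complex of cyclic coinvariants. Let $\mathfrak{sl}_{m|n}(S)$ be the derived superalgebra of $\mathfrak{gl}_{m|n}(S)$. The next corollary continues the computation of $\Ho_2(\mathfrak{sl}_{m|n}(S),\Bbbk)$ for $m+n\geqslant5$ in \cite{CS}.

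\begin{corollary}
\label{cor:sl}
If $m+n\geqslant7$, then $\Ho_3(\mathfrak{sl}_{m|n}(S),\Bbbk)\cong\mathrm{HC}_2(S)$. Over a field as in Corollary~\ref{cor:field}, the formulas of that corollary hold with $\mathrm{HC}_{q-1}(S)$ in place of $\HD_{q-1}(R,{}^-)$: the first for $\mathfrak{sl}_{m|n}(S)$ if $m+n\geqslant2p+1$, and the second for $\mathfrak{gl}_{m|n}(S)$ if $m+n\geqslant p+1$.
\end{corollary}
\begin{proof}
Let $A=\mathrm{M}_{m|n}(S)\oplus\mathrm{M}_{m|n}(S)^{\mathrm{op}}$ with the exchange superinvolution, and let $\eps_j=e_{jj}(1)\oplus e_{jj}(1)$. For $T=[A,A]+A_+$ we have $\g_J^T\cong\mathfrak{sl}_{m|n}(S)$, and we take all weights equal to $1$. For $T=A$ we have $\g_J^T\cong\mathfrak{gl}_{m|n}(S)$, and we take all weights equal to $2$, with $h_j=e_{jj}(1)\oplus e_{jj}(-1)$. Each corner is $S\oplus S^{\mathrm{op}}$. In the first case the supertrace shows that $\sD^T=\sD'$, as in Example~\ref{eg:osp}.

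By Theorem~\ref{thm:frame} and Lemma~\ref{lem:sym}, it remains to show $\Ho_q(\sD(S\oplus S^{\mathrm{op}}))\cong\mathrm{HC}_{q-1}(S)$ for $q\leqslant p$. The cyclic words with all letters in one summand form Connes' complex of $S$, shifted by one. Every other word has $2r$ maximal blocks for some $r\geqslant1$, lying alternately in $S$ and $S^{\mathrm{op}}$. The differential preserves $r$. For fixed $r$ these words form the coinvariants of a tensor product of $2r$ contractible bar complexes under a group of order $2r$. This complex is acyclic if $r\leqslant p-1$. Otherwise it starts in degree $2r>p$.
\end{proof}

\begin{remark}
Give $\mathrm{M}_{m|m}(R)$ the periplectic superinvolution of \cite{CCW}. The idempotents $e_{jj}(1)+e_{m+j,m+j}(1)$ with weights $1$ form a frame. The proof of Theorem~\ref{thm:main} then gives
$$\Ho_p(\mathfrak{p}_m(R,{}^-),\Bbbk)\cong\Ho_p(\Sym\sD'(\mathrm{M}_{1|1}(R)))$$
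for $m\geqslant2p+1$ and $(p-1)!\in\Bbbk^\times$, where $\mathrm{M}_{1|1}(R)$ also carries the periplectic superinvolution. For $p=2$ this is the range $m\geqslant5$ found in \cite{CCW}.
\end{remark}

\section{The homology of $\osp_{m|2n}(R,{}^-)$ with $m+2n\leqslant2p$}
\label{sec:sharp}

We first show that a direct summand of the homology reaches its stable value earlier. We then exhibit classes outside this summand when $m+2n=2p$.

Keep the notation of Example~\ref{eg:osp}. For $1\leqslant j\leqslant m+n$, let $\iota_j$ be conjugation by $1-2\eps_j$. These are commuting involutive automorphisms of $\osp_{m|2n}(R,{}^-)$. On a chain of valence $v$ at $j$, the map $\iota_j$ acts by $(-1)^v$. Let $\Ho_p^{\mathrm{ev}}$ be the direct summand of $\Ho_p(\osp_{m|2n}(R,{}^-),\Bbbk)$ fixed by all $\iota_j$.

\begin{proposition}
\label{prop:even}
Let $2\leqslant p<m+n$ and $(p-1)!\in\Bbbk^\times$. Then $\Ho_p^{\mathrm{ev}}\cong\Ho_p(\Sym\sD'(R))$. If $m$ is odd and $\Bbbk$ is a field of characteristic zero, then $\Ho_p^{\mathrm{ev}}$ is the whole of $\Ho_p(\osp_{m|2n}(R,{}^-),\Bbbk)$.
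\end{proposition}
\begin{proof}
Replace each $\sX^T(I,F,L)$ by its direct summand in which the valence at every colour of $I$ is even. Proposition~\ref{prop:gr} and Lemmas~\ref{lem:bar} and~\ref{lem:coinv} apply to these summands, with $v$ even. In the proof of Proposition~\ref{prop:key}, the case $t=\frac12$ and the complex $K^{\mathrm{odd}}$ no longer occur. These were the only uses of $h_j$. So that proposition holds for the summands with all weights equal to $2$, that is, for $t\leqslant p$ and $t<|I|$. Only the first complex in (\ref{eq:zigzag}) is changed by the replacement, and the first claim follows.

In characteristic zero, the chain modules are rational representations of the connected group $\mathrm{SO}_m\times\mathrm{Sp}_{2n}$ acting by conjugation. Its Lie algebra acts by inner derivations, so the group acts trivially on homology. For odd $m$, one of the two matrices $\eps_I-2\eps_j$ and $2\eps_j-\eps_I$ lies in this group. Hence every $\iota_j$ acts trivially.
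\end{proof}

\begin{theorem}
\label{thm:sharp}
Let $\Bbbk=\mathbb{C}$ and $p\geqslant2$. Suppose that $m+2n=2p$ and $m\geqslant2n$. Then there is a two-dimensional superalgebra with superinvolution $(R,{}^-)$ such that
$$\dim\Ho_p(\osp_{m|2n}(R,{}^-),\mathbb{C})>\dim\Ho_p(\Sym\sD'(R)).$$
In particular, taking $(m,n)=(2p-2,1)$, the bound $2p+1$ in Theorem~\ref{thm:main} cannot be lowered for any $p\geqslant2$, even if $m$ and $n$ are required to be positive.
\end{theorem}
\begin{proof}
We have $p=m/2+n<m+n$. By Proposition~\ref{prop:even}, it suffices to show that $\iota_1$ has the eigenvalue $-1$ on $\Ho_p$ or on its dual $\Ho^p$. We identify homogeneous polynomials with linear forms on symmetric powers by polarization.
\medskip

\emph{Case $m=2n$.} Here $p=m$, and we use the classical determinant cocycle. Let $R=\mathbb{C}\oplus\mathbb{C}$ with the exchange involution. Projection to the first summand identifies $\osp_{m|2n}(R,{}^-)$ with $\mathfrak{sl}_{m|m}(\mathbb{C})=\mathfrak{s}_{-1}\oplus\mathfrak{s}_0\oplus\mathfrak{s}_1$, where $\mathfrak{s}_1$ is the upper right block. The determinant of that block is a linear form on $\Sym^m(s\mathfrak{s}_1)$. Extend it by zero to an $m$-cochain.

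Only chains in $s\mathfrak{s}_0\otimes\Sym^m(s\mathfrak{s}_1)$ contribute to the component of a boundary in $\Sym^m(s\mathfrak{s}_1)$. The determinant is $\mathfrak{s}_0$-invariant, because the two diagonal blocks have equal traces. So the cochain is a cocycle. It is nonzero on the cycle $\prod_{i=1}^mse_{i,m+i}(1)$, on which $\iota_1$ acts by $-1$.
\medskip

\emph{Case $m>2n$.} Here $m\geqslant4$. Put $l=m/2-n\geqslant1$, so that $p=2n+l$. Let $R=\mathbb{C}[\xi]$ with $\xi$ odd, $\xi^2=0$ and the identity superinvolution. Then $\osp_{m|2n}(R,\mathrm{id})\cong\g\otimes R=\g\oplus\g\xi$ with $\g=\osp_{m|2n}(\mathbb{C})$ \cite[Example~2.1]{CW}. With $W_0=\mathbb{C}^m$ and $W_1=\mathbb{C}^{2n}$, the even and odd parts of $\g$ are
$$\g_0=\mathfrak{so}_m\oplus\mathfrak{sp}_{2n},\qquad\g_1=\operatorname{Hom}(W_1,W_0),$$
and $\mathfrak{so}_m=\bigwedge^2W_0$. Let $u_1,\ldots,u_{2n}$ be a basis of $W_1$. The polynomial
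$$\varphi(x,y)=x(u_1)\wedge\cdots\wedge x(u_{2n})\wedge y^{\wedge l}\in\textstyle\bigwedge^mW_0\cong\mathbb{C},\qquad x\in\g_1,\ y\in\mathfrak{so}_m,$$
is nonzero and $\g_0$-invariant, and $\iota_1$ acts on it by $-1$. Regard it as a linear form on $\Sym^{2n}(s\g_1)\otimes\Sym^l(s(\mathfrak{so}_m\xi))$, and extend it by zero to a $p$-cochain.

This cochain is a cocycle. The terms of its coboundary that contain a bracket with $\g_0$ add up to zero by invariance. The only other terms come from brackets of $\g_1$ with $\g_1\xi$. On $(sx)^{2n+1}\,s(x'\xi)\,(s(y\xi))^{l-1}$ with $x'\in\g_1$, they give a multiple of
$$x(u_1)\wedge\cdots\wedge x(u_{2n})\wedge[x,x']_{\mathfrak{so}_m}\wedge y^{\wedge(l-1)}.$$
This is zero because the $\mathfrak{so}_m$-component of $[x,x']$ lies in $x(W_1)\wedge W_0$.

To see that $\varphi$ is not a coboundary, filter the cochains by the number of arguments outside $\g_0$, as in \cite{HS}. Since $\g_0$ is semisimple, the resulting spectral sequence has $E_1^{a,b}=C^a\otimes\Ho^b(\g_0)$, where $C^a$ is the space of $\g_0$-invariant linear forms on $\Sym^a(s(\g_1\oplus\g\xi))$. The cocycle $\varphi$ is a nonzero element of $E_1^{p,0}$.

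Restrict to the summand with exactly $l$ arguments in $\g\xi$, and let $a+b=p-1$. In a nonzero term we have $a\geqslant l$, so $b\leqslant2n-1<m-1$. A reflection fixes all primitive generators of $\Ho^*(\mathfrak{so}_m)$ except the Pfaffian one, which has degree $m-1$. Hence $\iota_1$ acts trivially on $\Ho^b(\g_0)$. An element of $C^a$ involves at most $2l+(a-l)\leqslant m-1$ tensor factors $W_0$. An $\mathrm{SO}_m$-invariant tensor of order less than $m$ is $\mathrm{O}_m$-invariant, so $\iota_1$ acts trivially on $C^a$ as well. Thus the $(-1)$-eigenspace of $\iota_1$ in this summand of $E_1$ vanishes in total degree $p-1$. No differential can hit $\varphi$, and its cohomology class is nonzero.
\end{proof}

\begin{remark}
For $p=2$ and $(m,n)=(2,1)$, the class constructed above is one of the additional classes of $\osp_{2|2}(R,{}^-)$ described in \cite[Section~6]{CW}. Theorem~\ref{thm:sharp} shows that this exception has a counterpart in every higher degree.
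\end{remark}

\end{document}
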